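\documentclass{amsart}

\usepackage[letterpaper,hmargin=1.3in,vmargin=0.9in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\K}{\Bbbk}
\newcommand{\cx}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Con}{\mathsf{C}}
\newcommand{\Emb}{\mathsf{F}}
\newcommand{\Img}{\mathsf{V}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\fmod}{mod}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\gldim}{gl.dim}
\DeclareMathOperator{\pdim}{p.dim}
\DeclareMathOperator{\repdim}{rep.dim}
\DeclareMathOperator{\wres}{wres.dim}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
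\newtheorem{propositionx}[theoremx]{Proposition}
\newtheorem{corollaryx}[theoremx]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}

\title[Unboundedness of the representation dimension]{Unboundedness of the representation dimension\\ in global dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Auslander's representation dimension measures the length of the shortest relative resolutions that a generator-cogenerator can provide.
Its standard lower bounds never exceed the global dimension plus two, and for several large classes of algebras it is bounded above in terms of the global dimension.
We show that no such upper bound holds in general: over any field, every integer $d \geq 6$ is the representation dimension of an algebra of global dimension three.
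It follows that the representation dimension is not bounded in terms of the weak resolution dimension or the dimension of the derived category.
The same examples show that it can change by an arbitrarily large amount when one adds a vertex, deletes a vertex, or applies a two-term tilting complex.
The proof compares relative resolutions over two algebras through a contraction functor, similar to one used in the study of the spread-global dimension.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context and problem statement}
All algebras are finite dimensional over an arbitrary field $\K$, and $D = \Hom_\K(-,\K)$.

\smallskip\noindent\textbf{Representation dimension.}
A module $M$ over an algebra $A$ is a \emph{generator-cogenerator} if its additive closure $\add M$ contains $A$ and $DA$.
Auslander \cite{Aus71} defined the \emph{representation dimension} of $A$ as
\[
\repdim A \coloneqq \min\{\, \gldim \End_A(M) : M \text{ is a generator-cogenerator}\,\},
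\]
and proved that it is at most $2$ exactly when $A$ has finite representation type.
Iyama \cite{Iya03} proved that it is always finite, and Rouquier \cite{Rou06} found the first algebras for which it exceeds $3$.
For non-semisimple $A$, the number $\repdim A - 2$ is the least global dimension of $\fmod A$ relative to a generator-cogenerator.

\smallskip\noindent\textbf{Lower bounds.}
The \emph{weak resolution dimension} $\wres A$ is the least $d \geq 0$ for which there is a module $N$ such that every module $W$ fits in an exact sequence
\[
0 \to N_d \to \cdots \to N_0 \to W \to 0, \qquad N_i \in \add N;
\]
see \cite{Iya03b,Opp09}, and \cite{Rou06} for a variant.
Nothing is required of the sequence beyond exactness, and $N$ need not be a cogenerator.
For non-semisimple $A$ we thus have
\begin{equation}\label{eq:weak}
\wres A + 2 \leq \repdim A \qquad\text{and}\qquad \wres A \leq \gldim A.
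\end{equation}

The standard lower bounds for $\repdim A$ go through $\wres A$, or through the dimension of the derived or singularity category \cite{Rou06,Rou08,KK06,Opp09,BIKO10}.
For an algebra of global dimension $g$, none of them can give more than $g+2$.
The value $g+2$ is attained, for example, by a tensor product of $g$ Kronecker algebras \cite{Rin11}.

\smallskip\noindent\textbf{Upper bounds.}
Hereditary algebras have representation dimension at most $3$ \cite{Aus71}.
If $\Hom_A(DA,A) = 0$, then $\repdim A \leq 2\gldim A + 1$.
This and related bounds, for incidence algebras, tensor products, and certain one-point extensions, are studied by Xi \cite{Xi00,Xi02}.
The gap between the lower and the upper bounds leaves the following basic questions.
\begin{enumerate}
\item[(Q1)] Is $\repdim A$ bounded by a function of $\gldim A$, when the latter is finite?
\item[(Q2)] Is the first inequality in \eqref{eq:weak} an equality? If not, is $\repdim A$ at least bounded by a function of $\wres A$?
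\item[(Q3)] Does $\repdim A$ change by a bounded amount when a source or a sink is added or deleted, or under a derived equivalence given by a tilting complex of bounded length?
\end{enumerate}
As far as we know, these questions have not been answered, and no algebra was known for which the first inequality in \eqref{eq:weak} is strict.

\smallskip\noindent\textbf{Relative global dimension of posets.}
For a particular generator-cogenerator, the relative global dimension can be far larger than the global dimension.
A two-dimensional grid poset has global dimension at most $2$, while its global dimension relative to the spread representations grows with the grid \cite{BBH23,Aok26}.
Blanchette, Desrochers, Hanson, and Scoccola \cite{BDHS25} control this growth by comparing relative resolutions over two different algebras.
Their comparison uses an exact, fully faithful functor whose left adjoint, the \emph{contraction functor}, sends relative projectives to relative projectives.
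We use a formally similar comparison to produce long resolutions that no choice of generator-cogenerator can shorten.

\subsection{Contributions}
The main result answers (Q1) in the negative.

\begin{theoremx}\label{thm:main}
For every $n \geq 4$, there is an algebra $\Lambda_n$, whose quiver has no oriented cycles, such that
\[
\gldim \Lambda_n = 3 \qquad\text{and}\qquad \repdim \Lambda_n = n+2.
\]
\end{theoremx}

We deduce Theorem~\ref{thm:main} from a construction that applies to any quotient of a hereditary algebra.

\begin{propositionx}\label{prop:comparison}
Let $R$ be a hereditary algebra, let $B = R/\fa$ be a non-zero quotient algebra, and let
\[
\Lambda = \Lambda(R,B) \coloneqq
\begin{pmatrix} R & DR & DB \\ 0 & R & 0 \\ 0 & 0 & \K \end{pmatrix}.
\]
Then $\gldim \Lambda \leq 3$, and
\[
\wres B + 2 \;\leq\; \repdim \Lambda \;\leq\; \gldim \End_\Lambda(\Lambda \oplus D\Lambda) \;\leq\; \max\{\gldim B,\, 4\} + 2.
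\]
\end{propositionx}

A negative answer to both parts of (Q2) follows.

\begin{corollaryx}\label{cor:weak}
The representation dimension is unbounded on the class of algebras $A$ with $\wres A \leq 3$ and $\dim \mathsf{D}^b(\fmod A) \leq 3$.
\end{corollaryx}

The last result answers (Q3) in the negative.
It also shows that passing from $A$ to $eAe$, for an idempotent $e$, can raise the representation dimension, and that a tensor product can have smaller representation dimension than one of its factors.

\begin{theoremx}\label{thm:operations}
Let $n \geq 4$. The algebra $\Lambda_n$, of representation dimension $n+2$, has the following properties.
\begin{enumerate}
\item It is a one-point coextension of an algebra of representation dimension $3$.
\item It has a one-point coextension of representation dimension at most $7$.
\item It has a two-term tilting complex whose endomorphism algebra has representation dimension at most $7$.
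\item Its tensor product with the Kronecker algebra has representation dimension at most $9$.
\end{enumerate}
\end{theoremx}

\subsection{Open questions}
By Theorem~\ref{thm:main} and Auslander's bound for hereditary algebras, only one value of the global dimension remains undecided.

\begin{question}
Is the representation dimension bounded on the algebras of global dimension two?
\end{question}

Our lower bound depends on an injective module that is not projective, so it says nothing about the following case of (Q2).

\begin{question}
Is $\repdim A = \wres A + 2$ for every non-semisimple self-injective algebra $A$?
\end{question}

\subsection{Overview of the approach and structure of the paper}
Section~\ref{sec:background} collects standard facts about relative resolutions and triangular matrix algebras.

In Section~\ref{sec:contraction}, we construct an exact, fully faithful functor $\Emb : \fmod B \to \fmod \Lambda$ with a left adjoint $\Con$, the contraction.
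The algebra $\Lambda$ is designed so that $\Con$ is resolved by functors represented by projective modules and by one injective module.
These modules lie in the additive closure of every generator-cogenerator, so $\Con$ takes every relative resolution to an exact sequence.
This gives the lower bound in Proposition~\ref{prop:comparison}.

In Section~\ref{sec:upper}, we show that $\Con$ also detects the length of resolutions relative to $\Lambda \oplus D\Lambda$, once that length exceeds $4$.
This gives the upper bound.

In Section~\ref{sec:unbounded}, we take for $B$ a tensor power of the Kronecker algebra and prove the remaining results.
Appendix~\ref{sec:appendix} contains proofs, valid over any field, of two known facts that we use.

\subsection{Related work and other remarks}

\begin{rem}
The contraction functor of an aligned inclusion of grid posets was studied in \cite{BBH23}.
In \cite{BDHS25} it is shown to preserve spread-decomposable representations, and this is used to transport relative resolutions from a small grid to a large one.
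Lemmas~\ref{lem:adjunction} and~\ref{lem:contraction-projective} are the counterparts of those properties in our setting.
In \cite{BDHS25} the class of relative projectives is known explicitly, whereas a lower bound for the representation dimension must handle every generator-cogenerator.
The additional ingredient that makes this possible is Proposition~\ref{prop:exact}.
\end{rem}

\begin{rem}
The injective module that we use is the cokernel of a map between projectives, and it represents the kernel of a structure map.
Hook modules play the same role in the rank exact structure of Botnan, Oppermann, and Oudot \cite{BOO}.
To make this module injective, we use the classical duplicated algebra, which is the upper left $2 \times 2$ block of $\Lambda$.
\end{rem}

\begin{rem}
The closest earlier result to Theorem~\ref{thm:operations}(1) that we know is Oppermann's theorem that wild algebras have one-point extensions of representation dimension at least four \cite{Opp09b}.
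The large weak resolution dimension of the algebras $B$ that we use is not new: it comes from Oppermann's lattice method \cite{Opp09}, applied to tensor products as in \cite{Rin11}.
\end{rem}

\section{Background}\label{sec:background}

We refer to \cite{ARS} for the representation theory of finite-dimensional algebras.

\subsection{Conventions}
Modules are finite-dimensional right modules, except in the proof of Lemma~\ref{lem:kronecker}.
Unadorned tensor products are over $\K$, paths are composed from left to right, and the zero module has projective dimension $0$.

Over a hereditary algebra $R$, submodules of projectives are projective and quotients of injectives are injective.
We write $\nu = - \otimes_R DR$ for the Nakayama functor and $\tau$ for the Auslander--Reiten translation.

\subsection{Relative resolutions}
Let $M$ be a generator of $\fmod A$, and let $\cx = \add M$.
A complex is \emph{$\cx$-exact} if it becomes exact after applying $\Hom_A(M,-)$.
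Such a complex is exact, since $A \in \cx$.
An \emph{$\cx$-approximation} of $X$ is a morphism $M_0 \to X$, with $M_0 \in \cx$, that becomes surjective after applying $\Hom_A(M,-)$.
An \emph{$\cx$-resolution} of $X$ is an $\cx$-exact complex
\[
\cdots \to M_1 \to M_0 \to X \to 0, \qquad M_i \in \cx.
\]
One obtains such a resolution by taking approximations of successive kernels.
We write $\pdim_\cx X$ for the least length of an $\cx$-resolution of $X$.

\begin{lem}[Auslander; see {\cite[(4.3)]{Rin11}}]\label{lem:auslander}
Let $M$ be a generator-cogenerator of a non-semisimple algebra $A$. Then
\[
\gldim \End_A(M) = 2 + \sup\{\, \pdim_{\add M} X : X \in \fmod A \,\}.
\]
\end{lem}

We also use projectivization \cite[Ch.~II, Prop.~2.1]{ARS}.
For any module $G$, the functor $\Hom_A(G,-)$ identifies $\add G$ with the category of projective $\End_A(G)$-modules.
Moreover, for $N \in \add G$ and $X \in \fmod A$, every $\End_A(G)$-linear map $\Hom_A(G,N) \to \Hom_A(G,X)$ is induced by a morphism $N \to X$.

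\subsection{Triangular matrix algebras and tensor products}
If $A$ is a block triangular matrix algebra with diagonal blocks $A_1, \dots, A_r$, then
\begin{equation}\label{eq:triangular}
\gldim A \leq \gldim A_1 + \cdots + \gldim A_r + r - 1;
\end{equation}
this follows by induction from the case $r=2$ in \cite[Ch.~III, Sec.~2]{ARS}.
Applying it to an endomorphism algebra gives the following.

\begin{lem}\label{lem:directed}
Let $M_1 \oplus \cdots \oplus M_r$ be a generator-cogenerator of $A$ with $\Hom_A(M_j,M_i) = 0$ for $j > i$. Then
\[
\repdim A \leq \sum_{i=1}^r \gldim \End_A(M_i) + r - 1.
\]
In particular, if $\Hom_A(DA,A) = 0$, then $\repdim A \leq 2 \gldim A + 1$. \qed
\end{lem}

A \emph{one-point coextension} of $A$ is an algebra $\left(\begin{smallmatrix} A & L \\ 0 & \K\end{smallmatrix}\right)$, where $L$ is a left $A$-module.

If all simple modules over $A$ and $A'$ are one dimensional, then the simple modules over $A \otimes A'$ are tensor products of simple modules.
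Tensoring their projective resolutions gives
\begin{equation}\label{eq:tensor}
\gldim (A \otimes A') \leq \gldim A + \gldim A'.
\end{equation}

\section{Contraction of relative resolutions}\label{sec:contraction}

In this section and the next, $R$, $B = R/\fa$, and $\Lambda$ are as in Proposition~\ref{prop:comparison}.
In the definition of $\Lambda$, we view $DR$ as an $R$-$R$-bimodule and $DB$ as an $R$-$\K$-bimodule.

\subsection{The general setup}
A $\Lambda$-module is a triple $X = (X_1,X_2,X_3)$, consisting of two $R$-modules and a vector space, together with an $R$-linear map and a $\K$-linear map
\[
\alpha_X : X_1 \otimes_R DR \to X_2, \qquad \beta_X : X_1 \otimes_R DB \to X_3.
\]
Since $\Hom_\K(DB,X_3) \cong X_3 \otimes B$, giving $\beta_X$ is the same as giving an $R$-linear map
\[
\mu_X : X_1 \to X_3 \otimes B.
\]
The two are related by $\beta_X(x \otimes \xi) = (\id \otimes \xi)(\mu_X(x))$.
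A morphism is a triple $f = (f_1,f_2,f_3)$ compatible with the structure maps, and exactness is checked componentwise.

Let $e_1,e_2,e_3$ be the diagonal idempotents of $\Lambda$.
The projective modules $e_i\Lambda$ and the injective modules $D(\Lambda e_i)$, for $i = 1,2,3$, are
\begin{align*}
P &= (R,DR,DB), & P' &= (0,R,0), & S &= (0,0,\K),\\
I &= (DR,0,0), & E &= (R,DR,0), & J &= (B,0,\K).
\end{align*}
Here $\alpha_P$, $\beta_P$, $\alpha_E$, and $\mu_J$ are the canonical isomorphisms, and the remaining structure maps are zero.
The main feature of $\Lambda$ is that the injective module $E$ is a quotient of $P$:
\begin{equation}\label{eq:E}
0 \to (0,0,DB) \to P \to E \to 0.
\end{equation}

For a projective $R$-module $U$, we set
\[
P(U) \coloneqq (U, \nu U, U \otimes_R DB) \in \add P, \qquad E(U) \coloneqq (U, \nu U, 0) \in \add E.
\]
We have $\Hom_\Lambda(P(U),X) \cong \Hom_R(U,X_1)$.

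\begin{lem}\label{lem:gldim}
We have $\gldim \Lambda \leq 3$, with equality if $R$ has infinite representation type.
\end{lem}
\begin{proof}
A module $(0,Y_2,Y_3)$ has the same projective dimension as the $R$-module $Y_2$, so this dimension is at most $1$.
Given $X$, choose a projective resolution $0 \to U_1 \to U_0 \to X_1 \to 0$ over $R$.
There is a surjection $P(U_0) \oplus N_0 \to X$ with $N_0 \in \add(P' \oplus S)$, whose kernel $K$ has first component $U_1$.
In the same way, there is a surjection $P(U_1) \oplus N_1 \to K$ with $N_1 \in \add(P' \oplus S)$, whose kernel has first component $0$.
Hence $\pdim_\Lambda X \leq 3$.

If $R$ has infinite representation type, choose an indecomposable $R$-module $Z$ such that neither $Z$ nor $\tau Z$ is projective.
Then $\Hom_R(Z,R) = 0$, so a minimal projective resolution $U_\bullet$ of $Z$ gives an exact sequence $0 \to \tau Z \to \nu U_1 \to \nu U_0 \to 0$.
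For $X = (Z,0,0)$, we can therefore take $N_0 = 0$ and $N_1 \in \add S$.
The resulting second syzygy of $X$ has the form $(0,\tau Z,Y_3)$, and is not projective.
\end{proof}

\subsection{The contraction functor}

\begin{defn}
The \emph{contraction} $\Con : \fmod \Lambda \to \fmod B$ is given by $\Con X \coloneqq \coker \mu_X$.
The functor $\Emb : \fmod B \to \fmod \Lambda$ is given by
\[
\Emb W \coloneqq \big(\ker(W \otimes B \to W),\, 0,\, W\big),
\]
where $W \otimes B \to W$ is the action of $B$, and $\mu_{\Emb W}$ is the inclusion.
\end{defn}

\begin{lem}\label{lem:adjunction}
The functor $\Emb$ is exact and fully faithful, and $\Con$ is its left adjoint.
In particular, $\Con \Emb W \cong W$ for every $B$-module $W$.
\end{lem}
\begin{proof}
The action $W \otimes B \to W$ is a natural surjection between exact functors, so its kernel is exact in $W$, and $\Con\Emb W \cong W$.
Since $\mu_{\Emb W}$ is injective, a morphism $X \to \Emb W$ is determined by its third component $X_3 \to W$.
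A linear map $X_3 \to W$ arises in this way exactly when the corresponding $B$-linear map $X_3 \otimes B \to W$ vanishes on $\im \mu_X$.
Thus $\Hom_\Lambda(X,\Emb W) \cong \Hom_B(\Con X, W)$.
The counit of this adjunction is the isomorphism $\Con\Emb W \cong W$, so $\Emb$ is fully faithful.
\end{proof}

\begin{lem}\label{lem:contraction-projective}
The contraction maps $\add(\Lambda \oplus D\Lambda)$ to projective $B$-modules.
\end{lem}
\begin{proof}
It vanishes on $P'$, $I$, $E$, and $J$, and $\Con S = B$.
Let $(b_i)$ be a basis of $B$, with dual basis $(b_i^*)$.
The map $\mu_P$ sends $r$ to $\sum_i b_i^* \otimes b_i r$, so it induces a $B$-linear map $B \to DB \otimes B$ with cokernel $\Con P$.
This map has the retraction $\xi \otimes b \mapsto \xi(1) b$.
Hence $\Con P$ is a summand of a free $B$-module.
\end{proof}

\subsection{Exactness on relative resolutions}
Let $\cx_0 \coloneqq \add(\Lambda \oplus E)$, and let $\Img X \coloneqq \im \mu_X$, which is a $B$-module.

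\begin{prop}\label{prop:exact}
The functors $\Img$ and $\Con$ map $\cx_0$-exact complexes of $\Lambda$-modules to exact complexes of $B$-modules.
\end{prop}
\begin{proof}
A morphism $P \to X$ corresponds to an element $x \in X_1$.
By \eqref{eq:E}, it factors through $E$ if and only if $\beta_X(x \otimes \xi) = 0$ for all $\xi \in DB$, that is, if and only if $\mu_X(x) = 0$.
So there is a natural isomorphism $\Hom_\Lambda(E,X) \cong \ker \mu_X$, and we have natural short exact sequences
\begin{gather}
0 \to \Hom_\Lambda(E,X) \to X_1 \to \Img X \to 0, \label{eq:first}\\
0 \to \Img X \to X_3 \otimes B \to \Con X \to 0. \label{eq:second}
\end{gather}
Evaluate these on an $\cx_0$-exact complex.
In \eqref{eq:first}, the first two complexes are exact, and hence so is the third.
The same argument then applies to \eqref{eq:second}.
\end{proof}

\begin{prop}\label{prop:lower}
We have $\repdim \Lambda \geq \wres B + 2$.
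\end{prop}
\begin{proof}
Let $M$ be a generator-cogenerator of $\Lambda$ with $\gldim \End_\Lambda(M) = d+2 < \infty$, and let $W$ be a $B$-module.
By Lemma~\ref{lem:auslander}, there is an $(\add M)$-resolution
\[
0 \to M_d \to \cdots \to M_0 \to \Emb W \to 0.
\]
Since $E$ is injective, we have $\cx_0 \subseteq \add M$, so this complex is $\cx_0$-exact.
By Proposition~\ref{prop:exact} and Lemma~\ref{lem:adjunction}, its contraction is an exact sequence
\[
0 \to \Con M_d \to \cdots \to \Con M_0 \to W \to 0.
\]
Each $\Con M_i$ lies in $\add \Con M$, and $\Con M$ does not depend on $W$.
Thus $\wres B \leq d$.
\end{proof}

\section{Bounding relative dimension with the contraction}\label{sec:upper}

Let $\cx \coloneqq \add(\Lambda \oplus D\Lambda)$.
In this section we prove the following comparison.

\begin{prop}\label{prop:upper}
For every $\Lambda$-module $X$, we have
\[
\pdim_B \Con X \;\leq\; \pdim_\cx X \;\leq\; \max\{\pdim_B \Con X,\, 4\}.
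\]
\end{prop}

We first bound the length of $\cx_0$-resolutions, and then account for the injectives $I$ and $J$.

\subsection{Resolutions relative to $\Lambda \oplus E$}
For any $\Lambda$-module $Y$, the map $\beta_Y$ factors through a natural map
\[
\bar\beta_Y : \Img Y \otimes_B DB \to Y_3, \qquad v \otimes \xi \mapsto (\id \otimes \xi)(v).
\]

\begin{lem}\label{lem:recognition}
A $\Lambda$-module $Y$ belongs to $\cx_0$ if and only if the following hold:
\begin{enumerate}[(a)]
\item the $R$-module $Y_1$ is projective;
\item the map $\alpha_Y$ is injective, and its cokernel is a projective $R$-module;
\item the $B$-module $\Img Y$ is projective, and $\bar\beta_Y$ is injective.
\end{enumerate}
\end{lem}
\begin{proof}
The conditions are preserved by direct sums and summands.
They hold for $P$, since $\Img P \cong B$ and $\alpha_P$ and $\bar\beta_P$ are isomorphisms.
They also hold for $P'$, $S$, and $E$, on which $\Img$ vanishes.

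Conversely, assume (a), (b), and (c).
By (a), we can write $Y_1 = U \oplus U'$, where $\mu_Y$ vanishes on $U'$ and restricts to a projective cover $U \to \Img Y$ of $R$-modules.
The induced map $U/U\fa \to \Img Y$ is a projective cover of $B$-modules, so it is an isomorphism by (c).
Consider the morphism
\[
f : P(U) \oplus E(U') \to Y
\]
whose components are the identity of $Y_1$, the map $\alpha_Y$, and the restriction of $\beta_Y$ to $U \otimes_R DB$.
It is well defined because $\beta_Y$ vanishes on $U' \otimes_R DB$.
Under the isomorphism $U \otimes_R DB \cong \Img Y \otimes_B DB$, the third component of $f$ is $\bar\beta_Y$.
By (b) and (c), the morphism $f$ is therefore injective, and its cokernel $(0, \coker \alpha_Y, \coker \bar\beta_Y)$ is projective.
Hence $Y \cong P(U) \oplus E(U') \oplus \coker f$ belongs to $\cx_0$.
\end{proof}

\begin{lem}\label{lem:X0}
For every $\Lambda$-module $X$, we have $\pdim_{\cx_0} X \leq \max\{\pdim_B \Con X,\, 3\}$.
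\end{lem}
\begin{proof}
Let $d$ be the right-hand side, which we may assume to be finite.
Starting with $K^0 = X$, choose $\cx_0$-exact sequences
\begin{equation}\label{eq:syzygy}
0 \to K^{j+1} \to M^j \to K^j \to 0, \qquad M^j \in \cx_0.
\end{equation}
Each $M^j$ satisfies the conditions of Lemma~\ref{lem:recognition}, and it suffices to verify them for $K^d$.

\smallskip\noindent\emph{Condition (a).}
For $j \geq 1$, the $R$-module $K^j_1$ is a submodule of the projective module $M^{j-1}_1$, so it is projective.

\smallskip\noindent\emph{Condition (b).}
For $j \geq 1$, the first component of \eqref{eq:syzygy} splits, so it stays exact after applying $\nu$.
The maps $\alpha$ then form a morphism between two short exact sequences.
Since $\alpha_{M^j}$ is injective, the snake lemma shows that $\alpha_{K^{j+1}}$ is injective, and gives an exact sequence
\[
\ker \alpha_{K^j} \to \coker \alpha_{K^{j+1}} \to \coker \alpha_{M^j}.
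\]
As $d \geq 3$, both $\alpha_{K^{d-1}}$ and $\alpha_{K^d}$ are injective.
Taking $j = d-1$, we see that $\coker \alpha_{K^d}$ embeds in a projective $R$-module, so it is projective.

\smallskip\noindent\emph{Condition (c).}
By \eqref{eq:second}, we have $\pdim_B \Img X \leq d-1$.
By Proposition~\ref{prop:exact}, the functor $\Img$ is exact on the sequences \eqref{eq:syzygy}, and each $\Img M^j$ is projective.
So $\Img K^{d-1}$ is projective.
It follows that $\Img K^d \to \Img M^{d-1}$ is a split monomorphism, and that $\Img K^d$ is projective.
The composite
\[
\Img K^d \otimes_B DB \longrightarrow \Img M^{d-1} \otimes_B DB \xrightarrow{\;\bar\beta\;} M^{d-1}_3
\]
is then injective.
By naturality, it equals $\bar\beta_{K^d}$ followed by the inclusion $K^d_3 \to M^{d-1}_3$.
Hence $\bar\beta_{K^d}$ is injective.
\end{proof}

\subsection{The remaining injectives}
Let $G \coloneqq I \oplus J$, so that $\cx = \add(\Lambda \oplus E \oplus G)$.

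\begin{lem}\label{lem:G}
The module $G$ has the following properties.
\begin{enumerate}
\item We have $\Hom_\Lambda(G,Y) = 0$ for every $Y \in \cx_0$.
\item For every $\Lambda$-module $X$, there is a morphism $N \to X$, with $N \in \add G$, that induces an isomorphism $\Hom_\Lambda(G,N) \cong \Hom_\Lambda(G,X)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) For $Y \in \{P,P',S,E\}$, the map $Y_1 \to \Hom_R(DR,Y_2)$ adjoint to $\alpha_Y$ is injective.
Since $G_2 = 0$, every morphism $f : G \to Y$ has $f_2 = 0$, and therefore $f_1 = 0$.
Then $(f_3 \otimes B) \circ \mu_G = \mu_Y \circ f_1 = 0$.
As $\mu_G$ is surjective, we get $f_3 = 0$.

(2) The algebra $\Delta \coloneqq \End_\Lambda(G) \cong (e_1+e_3)\Lambda(e_1+e_3)$ is triangular with diagonal blocks $R$ and $\K$.
By \eqref{eq:triangular}, we have $\gldim \Delta \leq 2$.
Choose an injective copresentation $0 \to X \to Q^0 \to Q^1$.
Each $Q^i$ lies in $\add(G \oplus E)$, and $\Hom_\Lambda(G,E) = 0$ by (1), so each $\Hom_\Lambda(G,Q^i)$ is a projective $\Delta$-module.
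Thus $\Hom_\Lambda(G,X)$ is the kernel of a map between projective $\Delta$-modules, and is itself projective.
The claim follows by projectivization.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:comparison}}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
By Proposition~\ref{prop:exact} and Lemma~\ref{lem:contraction-projective}, the contraction of an $\cx$-resolution of $X$ is a projective resolution of $\Con X$.
This proves the first inequality.

For the second, take $N \to X$ as in Lemma~\ref{lem:G}(2), and an $\cx_0$-approximation $M_0 \to X$.
Their sum is an $\cx$-approximation, so we get an $\cx$-exact sequence
\[
0 \to K \to N \oplus M_0 \to X \to 0.
\]
By Lemma~\ref{lem:G}, we have $\Hom_\Lambda(G,K) = 0$.
So $\Hom_\Lambda(G,-)$ vanishes on all terms of an $\cx_0$-resolution of $K$, and any such resolution is an $\cx$-resolution.
Contracting the displayed sequence shows that $\pdim_B \Con K \leq \max\{\pdim_B \Con X - 1,\, 0\}$.
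Lemma~\ref{lem:X0} now gives
\[
\pdim_\cx X \leq 1 + \pdim_{\cx_0} K \leq 1 + \max\{\pdim_B \Con X - 1,\, 3\}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:comparison}]
The bound on $\gldim \Lambda$ is Lemma~\ref{lem:gldim}.
Of the three displayed inequalities, the first is Proposition~\ref{prop:lower}, the second holds by definition, and the third follows from Proposition~\ref{prop:upper} and Lemma~\ref{lem:auslander}.
\end{proof}

\section{Unboundedness of the representation dimension}\label{sec:unbounded}

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:weak}}
Let $H$ be the Kronecker algebra, that is, the path algebra of $0 \rightrightarrows 1$, and let $B_n \coloneqq H^{\otimes n}$.
The quiver of $B_n$ has vertex set $\{0,1\}^n$, with two arrows $x \to y$ whenever $y$ is obtained from $x$ by changing one $0$ to a $1$.
Let $R_n$ be the path algebra of this quiver.
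It is finite dimensional, hereditary, and of infinite representation type, and it has $B_n$ as a quotient.
We define
\[
\Lambda_n \coloneqq \Lambda(R_n,B_n).
\]
This algebra is triangular with diagonal blocks $R_n$, $R_n$, and $\K$.
So its simple modules are one dimensional, and its quiver has no oriented cycles.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:gldim} gives $\gldim \Lambda_n = 3$.
We have $\gldim B_n \leq n$ by \eqref{eq:tensor}, and $\wres B_n \geq n$ by Lemma~\ref{lem:kronecker}.
For $n \geq 4$, the outer terms in Proposition~\ref{prop:comparison} are therefore both equal to $n+2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:weak}]
Both $\wres \Lambda_n$ and $\dim \mathsf{D}^b(\fmod \Lambda_n)$ are at most $\gldim \Lambda_n = 3$.
For the first this is \eqref{eq:weak}.
For the second it is the inequality $\dim \mathsf{D}^b(\fmod A) \leq \gldim A$ of \cite{Rou08,KK06}.
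\end{proof}

\subsection{Proof of Theorem~\ref{thm:operations}}
We write $R$, $B$, and $\Lambda$ for $R_n$, $B_n$, and $\Lambda_n$.
Part (3) needs the following observation.

\begin{lem}\label{lem:no-injective}
We have $\Hom_R(DR,B) = 0$.
\end{lem}
\begin{proof}
Otherwise, since $R$ is hereditary, the $R$-module $B$ would contain an indecomposable injective module.
Let $o = (0,\dots,0)$.
The component of $B$ at $o$ is one dimensional, spanned by the trivial path.
The injective at a vertex $x \neq o$ has dimension at least $2$ at $o$, since there are at least two paths from $o$ to $x$.
The injective at $o$ is simple, and it does not embed in $B$, because the arrows starting at $o$ are non-zero in $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:operations}]
\emph{Part (1).}
By definition, $\Lambda$ is a one-point coextension of $\left(\begin{smallmatrix} R & DR \\ 0 & R\end{smallmatrix}\right)$.
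This algebra has representation dimension at most $3$, by Lemma~\ref{lem:duplicated}.
Equality holds because it has infinite representation type.

\medskip\noindent\emph{Part (2).}
Let $A = \left(\begin{smallmatrix} \Lambda & \Lambda \\ 0 & \K \end{smallmatrix}\right)$.
An $A$-module is a triple $(X,V,\gamma)$, with $X$ a $\Lambda$-module and $\gamma : X \to V$ a linear map.
The functor $X \mapsto (X,X,\id)$ is exact and preserves projectives, and the modules $(0,V,0)$ are projective.
The exact sequences
\[
0 \to (0,X,0) \to (X,X,\id) \to (X,0,0) \to 0
\]
then show that every simple $A$-module has projective dimension at most $3$.
By Lemma~\ref{lem:directed}, it remains to show that $\Hom_A(DA,A) = 0$.

We have $DA = (D\Lambda,0,0) \oplus (D\Lambda,\K,\varepsilon)$, where $\varepsilon(\xi) = \xi(1)$.
The structure map $\gamma$ of the module $A$ is injective, so there are no non-zero morphisms $(D\Lambda,0,0) \to A$.
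Let $(f,g) : (D\Lambda,\K,\varepsilon) \to A$ be a morphism, so that $\gamma f = g \varepsilon$.
If $g \neq 0$, then $\ker \varepsilon = \ker f$ is a submodule of $D\Lambda$.
This is impossible: $\ker\varepsilon \neq 0$, while any $\xi$ that generates a submodule of $\ker\varepsilon$ satisfies $\xi(a) = \varepsilon(\xi a) = 0$ for all $a \in \Lambda$.
So $g = 0$, and then $f = 0$.

\medskip\noindent\emph{Part (3).}
Let $T \coloneqq S[1] \oplus E \oplus P' \in \mathsf{D}^b(\fmod \Lambda)$.
By \eqref{eq:E}, the object $T$ is isomorphic to a two-term complex of projectives, and the thick subcategory that it generates contains $P$, $P'$, and $S$.
We have
\[
\Hom_\Lambda(S, E \oplus P') = 0 \qquad\text{and}\qquad \Hom_\Lambda(P \oplus E \oplus P', S) = 0.
\]
Together with the projective resolution \eqref{eq:E}, these equalities give $\Hom(T,T[i]) = 0$ for $i \neq 0$.
They also give $\Ext^1_\Lambda(E,S) \cong D(DB) \cong B$, as a right module over $\End_\Lambda(E) \cong R$.
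So $T$ is a tilting complex in the sense of \cite{Ric89}, with endomorphism algebra
\[
A' \cong \begin{pmatrix} \K & B & 0 \\ 0 & R & DR \\ 0 & 0 & R \end{pmatrix}.
\]

Write $A'$-modules as triples, following the order of the diagonal blocks, and let
\begin{gather*}
M_1 = (0,0,R), \qquad M_2 = (0,R,DR), \qquad M_3 = (\K,B,0),\\
M_4 = (DB,DR,0), \qquad M_5 = (\K,0,0).
\end{gather*}
Here $M_3, M_2, M_1$ are the projective modules, and $M_5, M_4, M_2$ are the injective modules, attached to the first, second, and third diagonal idempotents.
Thus $\bigoplus_i M_i$ is a generator-cogenerator, and the endomorphism algebras of $M_1, \dots, M_5$ are $R$, $R$, $\K$, $R$, and $\K$.

We claim that $\Hom_{A'}(M_j,M_i) = 0$ for $j > i$.
If $M_j$ is one of the listed projectives, then this space is a component of $M_i$, and that component is zero.
If $M_i$ is one of the listed injectives, then it is dual to a component of $M_j$, which is again zero.
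The modules $M_4$ and $M_5$ have no non-zero morphisms to $M_1$, since their third components vanish.
Finally, a morphism to $M_3$ is determined by its second component, because the structure map $\K \otimes B \to B$ is an isomorphism.
For a morphism from $M_5$ this component is clearly zero, and for one from $M_4$ it is zero by Lemma~\ref{lem:no-injective}.
Lemma~\ref{lem:directed} now gives $\repdim A' \leq 3 + 4 = 7$.

\medskip\noindent\emph{Part (4).}
Since $\Hom_H(DH,H) = 0$, we have
\[
\Hom_{\Lambda \otimes H}\big(D(\Lambda \otimes H), \Lambda \otimes H\big) \cong \Hom_\Lambda(D\Lambda,\Lambda) \otimes \Hom_H(DH,H) = 0.
\]
By \eqref{eq:tensor}, we have $\gldim(\Lambda \otimes H) \leq 4$, so Lemma~\ref{lem:directed} gives the bound $9$.
\end{proof}

\appendix

\section{Technical results about hereditary algebras}\label{sec:appendix}

The first result is an instance of Oppermann's lattice criterion \cite{Opp09}; see also \cite{Rin11}.
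The proof is the usual ghost map argument, as in \cite{Rou08,BIKO10}.

\begin{lem}\label{lem:kronecker}
For every $n \geq 1$, we have $\wres B_n \geq n$.
\end{lem}
\begin{proof}
Write $B = B_n$.
Let $L^{(i)}$ be the infinite-dimensional $H$-module $\K[t_i] \rightrightarrows \K[t_i]$, on which the two arrows act by $1$ and $t_i$.
Then $L_0 \coloneqq L^{(1)} \otimes \cdots \otimes L^{(n)}$ is a $B$-module with a commuting action of $\K[t] \coloneqq \K[t_1,\dots,t_n]$, over which it is free of finite rank.
Fix $N \in \fmod B$.

\smallskip\noindent\emph{Step 1.}
We choose monic irreducible polynomials $f_i \in \K[t_i]$ recursively, and set $L_i \coloneqq L_{i-1}/f_i L_{i-1}$.
Since $N$ has a finite resolution by finitely generated projectives, the $\K[t]$-module $\bigoplus_{j \geq 0} \Ext^j_B(N,L_{i-1})$ is finitely generated.
It has finitely many associated primes, and each of them contains at most one of the infinitely many monic irreducible polynomials of $\K[t_i]$.
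So we can choose $f_i$ to act injectively on this module.
Let $\xi_i \in \Ext^1_B(L_i,L_{i-1})$ be the class of
\[
0 \to L_{i-1} \xrightarrow{f_i} L_{i-1} \to L_i \to 0.
\]
By the choice of $f_i$ and the long exact sequence, we have
\begin{equation}\label{eq:ghost}
\xi_i \cdot \Ext^j_B(N',L_i) = 0 \qquad \text{for all } N' \in \add N \text{ and } j \geq 0.
\end{equation}

\smallskip\noindent\emph{Step 2.}
The module $L_n$ is finite dimensional, and we claim that $\xi_1 \cdots \xi_n \in \Ext^n_B(L_n,L_0)$ is non-zero.
Let $\theta_i$ be the class of the sequence of $H$-modules
\[
0 \to L^{(i)} \xrightarrow{f_i} L^{(i)} \to L^{(i)}/f_iL^{(i)} \to 0.
\]
This class is non-zero, because $\End_H(L^{(i)}) = \K[t_i]$ and $f_i$ is not a unit.
The K\"unneth formula gives an injection
\[
\bigotimes_{i=1}^n \Ext^1_H\big(L^{(i)}/f_iL^{(i)},\, L^{(i)}\big) \longrightarrow \Ext^n_B(L_n,L_0),
\]
which sends $\theta_1 \otimes \cdots \otimes \theta_n$ to $\pm\, \xi_1 \cdots \xi_n$.
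This proves the claim.

\smallskip\noindent\emph{Step 3.}
Suppose that a module $W$ admits an exact sequence $0 \to N_d \to \cdots \to N_0 \to W \to 0$ with $N_0, \dots, N_d \in \add N$.
We show by induction on $d$ that
\[
\xi_{i-d} \cdots \xi_i \cdot \eta = 0 \qquad \text{whenever } d < i \leq n \text{ and } \eta \in \Ext^j_B(W,L_i).
\]
For $d = 0$ this is \eqref{eq:ghost}.
For $d > 0$, let $\delta$ be the class of $0 \to W' \to N_0 \to W \to 0$.
By \eqref{eq:ghost}, the class $\xi_i \eta$ pulls back to zero on $N_0$.
So $\xi_i\eta = \eta'\delta$ for some $\eta' \in \Ext^j_B(W',L_{i-1})$, and the inductive hypothesis applies to $W'$ and $\eta'$.

If $L_n$ admitted such a sequence with $d < n$, then taking $i = n$ and $\eta = \id_{L_n}$ would give $\xi_1 \cdots \xi_n = 0$, contrary to Step 2.
Since $N$ was arbitrary, $\wres B \geq n$.
\end{proof}

The second result is also known; see \cite{LZ10}, where replicated algebras are treated over an algebraically closed field.

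\begin{lem}\label{lem:duplicated}
If $R$ is hereditary, then $\left(\begin{smallmatrix} R & DR \\ 0 & R\end{smallmatrix}\right)$ has representation dimension at most $3$.
\end{lem}
\begin{proof}
Modules are pairs $X = (X_1,X_2)$ with a map $\nu X_1 \to X_2$, or equivalently with a map $\alpha' : X_1 \to \Hom_R(DR,X_2)$.
Consider the generator-cogenerator
\[
M \coloneqq (0,R) \oplus (0,DR) \oplus (R,DR) \oplus (R,0) \oplus (DR,0),
\]
where $(R,DR)$ is the projective-injective module.
By Lemma~\ref{lem:auslander}, it suffices to show that $\pdim_{\add M} X \leq 1$ for every $X$.

Every $R$-module is the direct sum of an injective module and a module $Y$ with $\Hom_R(DR,Y) = 0$.
Write $X_2 = \nu U' \oplus Y$ in this way, with $U'$ projective.
Then $\Hom_R(DR,X_2) \cong U'$, so $U \coloneqq \im \alpha'$ is projective, and
\[
X \cong (\ker \alpha', 0) \oplus (0,Y) \oplus (U,\nu U').
\]
The injective summands of $\ker\alpha'$ contribute modules in $\add M$, so we may assume that $\Hom_R(DR,\ker \alpha') = 0$.
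Projective resolutions of $\ker\alpha'$ and $Y$ over $R$, of length at most $1$, then give $(\add M)$-resolutions of the first two summands.

For the third summand, consider the exact sequence
\[
0 \to (0,\nu U) \to (U,\nu U) \oplus (0,\nu U') \to (U,\nu U') \to 0,
\]
whose first two terms lie in $\add M$.
Morphisms to $(U,\nu U')$ from $(0,R)$ and $(0,DR)$ factor through $(0,\nu U')$.
Those from $(R,DR)$ lift by projectivity.
Those from $(R,0)$ and $(DR,0)$ vanish, since $U \to U'$ is injective.
So the sequence is an $(\add M)$-resolution.
\end{proof}

\end{document}
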